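\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
\textbf{\large WEAK KAM THEORY FOR CONTACT HAMILTON-JACOBI EQUATIONS: SELECTION OF UNSTABLE SOLUTIONS BY VANISHING VISCOSITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\sc Abstract.} We ask which viscosity solutions of
\[H(x,u,Du)=0\]
on a closed manifold are limits of solutions of $H(x,u,Du)=\e\Delta u$, when $H$ is convex in $p$ and not monotone in $u$. In any dimension, a solution is such a limit if its unstable part consists of finitely many non-resonant repelling equilibria and closed characteristics near which it is $C^\infty$. Conversely, under spectral conditions, every limit is $C^\infty$ at its sources. This gives a necessary and sufficient criterion for a class of unstable solutions. On every manifold, an open set of Hamiltonians has a continuum of viscosity solutions which are not limits. On the circle, generically, the limits are completely described and locally finite. In dimension three or more they can be uncountable: for a large negative discount, each finite union of nondegenerate closed orbits of a given vector field carries one.
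\end{quote}

\tableofcontents

\section{\sc Introduction and main results}
Let $M$ be a closed connected Riemannian manifold of dimension $n$ and let $H(x,u,p)$ be a $C^\infty$ function on $T^*M\times\R$. We compare the equations
\begin{align}
H(x,u(x),Du(x))&=0,\label{hj}\\
H(x,u(x),Du(x))&=\e\Delta u(x).\label{hje}
\end{align}
The characteristics of (\ref{hj}) are the orbits of the contact vector field $X_H$:
\begin{equation}\label{ch}
\dot x=H_p,\qquad \dot u=p\cdot H_p-H,\qquad \dot p=-H_x-H_up.
\end{equation}

Viscosity solutions \cite{CL} are named after the passage from (\ref{hje}) to (\ref{hj}). When $H_u>0$, the comparison principle justifies the name. When $H_u=0$, uniqueness is lost, and the selection by viscosity has been studied in \cite{AIPS,MNT}, among others.

Wang and Yan \cite{WY} removed monotonicity from the variational principle for contact equations, and proposed their theory as a basis for a dynamical treatment of second order equations. The first order theory without monotonicity is now well developed. It covers existence and multiplicity \cite{JMT,NW,WWY2}, stability in terms of Mather measures \cite{NY,RWY}, and chaotic evolutions \cite{WYZ}. A close relation with the viscous problem is expected in \cite{JYZ}. For a strictly stable solution this relation follows from barriers. An unstable solution has no such barriers, and we know of no earlier criterion, in dimension $n\ge2$, which decides whether it comes from (\ref{hje}). This paper gives one.

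We assume throughout:
\begin{itemize}
\item[\textbf{(H1)}] \textbf{Positive Definiteness}: $H_{pp}$ is positive definite;
\item[\textbf{(H2)}] \textbf{Superlinearity}: $H$ is superlinear in $p$, locally uniformly in $u$.
\end{itemize}

\begin{Definition}
A viscosity solution $u$ of (\ref{hj}) is a \emph{viscous limit} if it is the uniform limit of an equi-Lipschitz sequence of smooth solutions $u_\e$ of (\ref{hje}), with $\e\to0$.
\end{Definition}

Let $\Lambda_u$ be the closure of the set of jets $j^1u(x)=(x,u(x),Du(x))$ at points of differentiability. A \emph{Mather measure} of $u$ is a probability measure $\mu$ on $\Lambda_u$ such that
\[\int p\cdot H_p\,d\mu=0,\qquad \int H_p\cdot D\theta\,d\mu=0\quad\text{for all }\theta\in C^\infty(M).\]

Where $u$ is smooth, put $X=H_p(j^1u)$ and $c=H_u(j^1u)$. A \emph{non-resonant repeller} of $u$ is an orbit of $X$, near which $u$ is $C^\infty$, of one of the following two types. Here $k$ ranges over all multi-indices, including $0$.
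\begin{itemize}
\item A zero $x_0$ whose eigenvalues $b=(b_1,\dots,b_n)$ have positive real parts, with $c(x_0)+k\cdot b\neq0$.
\item A closed orbit whose Poincar\'e multipliers $\sigma=(\sigma_1,\dots,\sigma_{n-1})$ have moduli greater than $1$, with $\sigma^k\exp\oint c\,dt\ne1$.
\end{itemize}

\begin{Theorem}\label{suff}
Let $u$ be a viscosity solution of (\ref{hj}) and let $K$ be a finite union of non-resonant repellers of $u$. Suppose that $\int H_u\,d\mu>0$ for every Mather measure $\mu$ of $u$ supported over $M\setminus K$. Then (\ref{hje}) has equi-Lipschitz solutions $u_\e$, for all small $\e$, which converge to $u$ uniformly on $M$ and in $C^2$ near $K$.
\end{Theorem}

No sign is imposed on $H_u$ along $K$, and no hyperbolicity is imposed away from $K$. The smoothness hypothesis is essential, as we explain next.

A \emph{source} of $u$ is a hyperbolic equilibrium $z_0=(x_0,u_0,p_0)\in\Lambda_u$ which is asymptotically stable for the backward flow on $\Lambda_u$. Put $\lambda=-H_u(z_0)$. This is an eigenvalue of $X_H$ at $z_0$. The other $2n$ eigenvalues belong to the invariant hypersurface $\{H=0\}$ and come in pairs $\mu,\lambda-\mu$. We call a pair \emph{slow} if $0<\operatorname{Re}\mu<\lambda$. Consider two conditions, where $\delta_n>0$ is a constant depending only on $n$:
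\begin{itemize}
\item[\textbf{(S1)}] there is at most one slow pair, and no slow eigenvalue equals $\lambda/k$ with $k\in\N$;
\item[\textbf{(S2)}] $H=\frac12|p|^2+f(x,u)$, $\lambda>0$, and each eigenvalue of $D_x^2f(x_0,u_0)$ is either negative, or simple and contained in $\big((\frac14-\delta_n)\lambda^2,\frac14\lambda^2\big)$.
\end{itemize}
Condition (S2) allows any number of slow pairs, up to $n$.

\begin{Theorem}\label{nec}
Let $u$ be a viscous limit with a source $z_0$.
\begin{itemize}
\item[I.] If (S1) or (S2) holds, then $u$ is $C^\infty$ near $x_0$. If there are $m$ slow pairs, the germ of $u$ at $x_0$ is one of at most $2^m$ germs determined by $H$.
\item[II.] If $u_\e\to u$ in $C^2$ near $x_0$, and the eigenvalues $b$ of $DX(x_0)$ satisfy $k\cdot b\ne\lambda$ for all $k$, then $u$ is $C^\infty$ near $x_0$.
\end{itemize}
\end{Theorem}

Together these results give a criterion.

\begin{Theorem}\label{crit}
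Let $u$ be a viscosity solution and let $z_1,\dots,z_N$ be sources of $u$, each satisfying (S1) or (S2). Suppose that $\int H_u\,d\mu>0$ for every Mather measure whose support contains none of them. Then $u$ is a viscous limit if and only if it is $C^\infty$ near these sources.
\end{Theorem}

On the circle the hypotheses can be verified generically, and the answer is complete.

\begin{Theorem}\label{circle}
Let $M=S^1$. For a $C^\infty$-residual set of Hamiltonians, a viscosity solution $u$ is a viscous limit if and only if it is $C^\infty$ near every repelling node of $X_H|_{\{H=0\}}$ lying on $\Lambda_u$. Each bounded subset of $C(M)$ contains only finitely many viscous limits.
\end{Theorem}

The selection is a real restriction in every dimension.

\begin{Theorem}\label{non}
On every $M$ there is a nonempty open set of Hamiltonians for which (\ref{hj}) has a continuum of viscosity solutions that are not viscous limits.
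\end{Theorem}

No finite amount of regularity helps. For non-integer $\lambda>3$, the equation
\begin{equation}\label{ex}
\tfrac12(u')^2+u'\sin x-\lambda u\cos x=0
\end{equation}
has a continuum of classical solutions of class $C^{[\lambda]}$ on $S^1$ which are not viscous limits (see Section 6.1).

Finally, the finiteness in Theorem \ref{circle} does not extend to higher dimensions.

\begin{Theorem}\label{orb}
Let $Z$ be a smooth vector field on $M$, let $\lambda>2\|\nabla Z\|_\infty$, and let $H=\frac12|p|^2+Z\cdot p-\lambda u$. Every nonempty finite union of nondegenerate zeros and closed orbits of $Z$ is the zero set of a nonnegative viscous limit. So is every Hausdorff limit of such unions.
\end{Theorem}

If $Z$ has a horseshoe, there are thus uncountably many viscous limits. With $w=e^{-u/2\e}$, equation (\ref{hje}) becomes
\[\e\Delta w-Z\cdot Dw+\lambda w\log w=0.\]
If $Z$ has infinitely many nondegenerate closed orbits, the number of positive solutions of this equation tends to infinity as $\e\to0$.

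We now indicate the closest earlier work. For $n=1$, equation (\ref{hje}) is a slow-fast ordinary differential equation, and a repelling node is a folded node. Its two smooth invariant curves are the weak and strong canards, whose persistence is studied in \cite{SW}. The resonances go back to \cite{AO}. H\"arterich \cite{Ha} found discontinuous waves of scalar balance laws with no viscous counterpart. These methods do not apply for $n\ge2$.

Our linear estimate follows the idea of Dyatlov and Zworski \cite{DZ} that viscosity selects Pollicott-Ruelle resonances; see \cite{DR} for Morse-Smale flows. The use of $\e|D^2u_\e|^2$ is in the spirit of \cite{Ev}, and the condition $\int H_u\,d\mu>0$ is the stability condition of \cite{NY,RWY}. Concentration on closed orbits is known for principal eigenfunctions \cite{HK}, and concentration at points for logarithmic equations without drift \cite{AJ,ZZ}. The quadratic solutions in Section 4.4 correspond to the Gaussons of \cite{CSu}.

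We do not know whether Theorem \ref{nec}.I holds for general sources with several slow pairs, or whether it has an analogue for closed characteristics.

\section{\sc Preliminaries}
We collect the facts used below. The letters $C$ and $c_0$ denote positive constants which may change from line to line.

\subsection{Viscosity solutions and characteristics}
A viscosity solution $u$ is Lipschitz and semiconcave, and $D^+u(x)$ is the convex hull of the fibre of $\Lambda_u$ over $x$. The set $\Lambda_u$ lies in $\{H=0\}$ and is invariant under the backward flow of (\ref{ch}); see \cite{CS,WY,WWY1}. These are local properties. A semiconcave function is a sub- or supersolution if it satisfies the corresponding inequality at its points of differentiability. Between an ordered pair of sub- and supersolutions there is a solution, by Perron's method \cite{Is} and coercivity.

We also use an elementary consequence of semiconcavity:
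\begin{equation}\label{sc}
|f|\le\eta\ \text{ on }B(x,\sqrt\eta)\quad\Longrightarrow\quad|p|\le C\sqrt\eta\ \text{ for }p\in D^+f(x),
\end{equation}
where $C$ depends on the semiconcavity constant of $f$.

\begin{Lemma}\label{graph}
Let $z_0\in\Lambda_u$. Suppose that the points $z$ of $\Lambda_u$ over a neighbourhood of $x_0$ satisfy $|z-z_0|\le C|x-x_0|$ and lie in a smooth submanifold of dimension at most $n$. Then $u$ is $C^\infty$ near $x_0$.
\end{Lemma}
\begin{proof}
Lift the points $x_0+te$ to $\Lambda_u$ and let $t\to0$. The difference quotients accumulate at a tangent vector of the submanifold which projects to $e$. Hence the submanifold is locally a smooth graph over $M$.
\end{proof}

\subsection{The viscous equation}
For a solution $u_\e$ of (\ref{hje}), put $\cL=H_p(j^1u_\e)\cdot D-\e\Delta$.

\begin{Lemma}\label{semi}
If $\e\le1$ and $u_\e$, $Du_\e$ are bounded, then
\[\nabla^2u_\e\le C,\qquad H(j^1u_\e)\le C\e,\qquad \cL(\Delta u_\e)\le C-c_0|\nabla^2u_\e|^2.\]
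\end{Lemma}
\begin{proof}
Applying $\Delta$ to (\ref{hje}) and using (H1) gives the last inequality. Let $\mu\ge0$ be the maximum of $\nabla^2u_\e(e,e)$ over all unit vectors. Differentiating (\ref{hje}) twice in the maximizing direction gives $c_0\mu^2\le C(1+\mu)+C\e|\nabla^2u_\e|$. Since $\e\Delta u_\e=H$ is bounded, $\e|\nabla^2u_\e|\le C(1+\mu)$. This bounds $\mu$, and then $H$.
\end{proof}

\section{\sc Persistence of smooth solutions}
This section proves Theorem \ref{suff} in three steps. We first invert the linearized operator near $K$ with a polynomial loss in $\e$. We then add a damping term near $K$ which makes $u$ stable. Finally we cancel the damping by a fixed point argument.

We may change $H$ outside $\{|u|\le\|u\|_\infty+1,\ |p|\le R\}$, with $R$ large, so that it still satisfies (H1), is independent of $u$ for large $|u|$, and equals $a|p|^2-a'$ for large $|p|$. To do so, cut off $H$ and add a sufficiently convex function of $|p|^2$. For the new Hamiltonian, Bochner's formula at a maximum of $|Du_\e|$ gives a uniform gradient bound. Lemma \ref{semi} then gives $|Du_\e|<R$ for small $\e$, if $|u_\e-u|\le1$. Such solutions therefore solve the original equation and are equi-Lipschitz.

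\subsection{The linearized equation}
Since $K$ is repelling, there is a smooth function $q$ near $K$, comparable to $d(\cdot,K)^2$, with $X\cdot Dq\ge2\gamma q$ for some $\gamma>0$. Fix a small $s>0$ and put $V_i=\{q<is\}$. Extend $X$ from $V_7$ to $M$. Extend $c$ from $V_5$ to $M$, keeping it above a fixed lower bound, with $c\ge2$ outside $V_6$. If $K=M=S^1$, then $q=0$ and $V_i=M$.

\begin{Lemma}\label{lin}
There is $k_0$ with the following property. Let $k\ge k_0$, and let $c$ be sufficiently large outside $V_6$. Suppose $X_\e-X$ and $c_\e-c$ are $O(\e)$ in $C^\infty$. Then $P=X_\e\cdot D+c_\e-\e\Delta$ is invertible for small $\e$, and
\begin{equation}\label{res}
\|P^{-1}\|_{H^k\to H^k}\le C,\qquad\|P^{-1}\|_{C^0\to C^0}\le\e^{-k}.
\end{equation}
Moreover, $X\cdot D\phi+c\phi=f$ has a smooth solution on $\overline V_5$ for every smooth $f$.
\end{Lemma}
\begin{proof}
The cotangent lift of $X$ contracts the conormal bundle of $K$. Choose a positive quadratic form $G$ on $T^*M$ such that $\varkappa=-\dot G/2G$ is positive on that bundle. If $s$ is small, $\varkappa$ remains positive on $\{\xi\ne0:\xi\cdot X=0\}$ over $\overline V_6$.

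Let $\mathcal D$ be a positive self-adjoint second order operator with symbol $G$, and put $\langle v,w\rangle_k=\langle\mathcal D^kv,w\rangle_{L^2}$. The symmetric part of $\mathcal D^k(X\cdot D+c)$ has principal symbol
\[G^k\big(c-\tfrac12\operatorname{div}X+k\varkappa\big).\]
For large $k$ this is positive on $\{\xi\cdot X=0\}$ over $\overline V_6$. By the choice of $c$ it is positive outside $V_6$. It becomes positive everywhere after adding $C(\xi\cdot X)^2G^{k-1}$. G\aa rding's inequality gives, for small $\e$,
\[\|v\|_k^2+\e\|v\|_{k+1}^2\le C\big(|\langle Pv,v\rangle_k|+\|X_\e\cdot Dv\|_{k-1}^2+\|v\|_{k-1}^2\big).\]
Substitute $X_\e\cdot Dv=Pv-c_\e v+\e\Delta v$ and absorb the term $\e^2\|v\|^2_{k+1}$. We obtain
\[\|v\|_k\le C(\|Pv\|_k+\|v\|_{k-1}).\]

If the last term could not be dropped, compactness would give $0\neq v\in H^k$ with $X\cdot Dv+cv=0$. Such a $v$ is of class $C^r$ with $r=k-n$. By non-resonance its Taylor polynomial of degree $r-1$ vanishes at the zeros in $K$, and on Poincar\'e sections of the closed orbits. Integrating backward along $X$ gives $|v|\le Ce^{Ct-\gamma rt}$ on $V_6$ for all $t>0$. So $v=0$ on $V_6$ if $k_0$ is large. Outside $V_6$ we have $c>0$, and the maximum principle gives $v=0$ there too. Since $P$ has index zero, the first bound in (\ref{res}) follows.

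For large $\Gamma$, the operator $\mathcal R=(P+\Gamma)^{-1}$ is bounded on $C^0$. By the energy estimate, it has norm $O(\e^{-1/2})$ from $H^i$ to $H^{i+1}$ for $0\le i<k$. The second bound follows from
\[P^{-1}=\sum_{i<k}\Gamma^i\mathcal R^{i+1}+\Gamma^kP^{-1}\mathcal R^k.\]

Finally, a weak limit of $P^{-1}f$ solves $X\cdot D\phi+c\phi=f$ in $H^k$. By the uniqueness just proved, its restriction to $\overline V_5$ does not depend on $k$ or on the extension of $c$. It is therefore smooth.
\end{proof}

Fix $l=k_0$, a corresponding extension of $c$, and $N=l+3$. Solving the transport equations in turn, we find $U=u+\e u_1+\dots+\e^{2N}u_{2N}$ on $\overline V_5$ with
\[E:=H(j^1U)-\e\Delta U=O(\e^{2N}).\]
Take for $P$ an operator as in Lemma \ref{lin} which equals, on $V_5$, the linearization of (\ref{hje}) at $U$.

\subsection{Damping and barriers}
Choose smooth cutoffs $0\le\chi,\zeta\le1$. We take $\chi=1$ on $V_1$ with support in $V_2$, and $\zeta=1$ on $V_3$ with support in $V_4$. Put $\tilde P=P+A\chi$, where $A$ is a large constant.

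Let $\tilde q$ be a smooth nondecreasing function of $q$, equal to $q$ on $V_6$ and constant outside $V_7$. Put $\psi_0=e^{A_0\tilde q}$. Choosing $A_0$ and then $A$ large gives $\tilde P\psi_0\ge\psi_0$ for small $\e$. Hence $\tilde P$ is invertible and obeys the maximum principle.

Since $X\cdot D\tilde q\ge c_0|D\tilde q|^2$, the function $\psi_1=\psi_0e^{(\tilde q-3s)/\sqrt\e}$ satisfies $\tilde P\psi_1\ge\frac12\psi_1$. So if $g$ vanishes on $V_3$, then $|\tilde P^{-1}g|\le Ce^{-s/\sqrt\e}\|g\|_\infty$ on $V_2$. From $P^{-1}=\tilde P^{-1}+P^{-1}A\chi\tilde P^{-1}$ and (\ref{res}) we get, for such $g$,
\begin{equation}\label{loc}
|P^{-1}g|\le C\e^{-l}e^{-s/\sqrt\e}\|g\|_\infty\quad\text{on }V_2.
\end{equation}

\begin{Lemma}\label{bar}
Let $A$ be large and put $\tilde H(x,r,p)=H(x,r,p)+A\chi(x)(r-u(x))$. There are a positive Lipschitz function $\psi$ and $a_0>0$ such that, for small $\eta>0$, the functions $u^\pm=u\pm\eta\psi$ satisfy $\tilde H\ge2a_0\eta$ and $\tilde H\le-2a_0\eta$ respectively, in the viscosity sense.
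\end{Lemma}
\begin{proof}
For large $A$, all Mather measures satisfy $\int(H_u+A\chi)\,d\mu>0$. Otherwise a weak limit as $A\to\infty$ would be a Mather measure with $\int\chi\,d\mu=0$ and $\int H_u\,d\mu\le0$, contrary to the hypothesis.

Apply the minimax theorem to probability measures on the compact set $\Lambda_u$. It gives $\theta\in C^\infty(M)$ and $t\in\R$ with
\[H_u+A\chi+H_p\cdot(D\theta+tp)>0\quad\text{on }\Lambda_u.\]
Put $\psi=e^{\theta+tu}$. For small $\eta$, the functions $u^\pm$ are smooth functions of $(x,u)$, increasing in $u$, and so are semiconcave. At points of differentiability the inequalities follow from Taylor's formula.
\end{proof}

\begin{Lemma}\label{close}
Let $\eta$ and then $\e$ be small. Let $w\in C^2(M)$ satisfy $u^-\le w\le u^+$ and
\begin{equation}\label{damp}
H(j^1w)+A\chi(w-U-\phi)=\e\Delta w,\qquad|\phi|\le\e^N.
\end{equation}
Then $v=w-U$ satisfies $|v|\le C\e^N$ on $V_4$ and $|Dv|\le C\e^{N-1}$ on the support of $\zeta$.
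\end{Lemma}
\begin{proof}
On $V_5$ we have $|\tilde Pv|\le C(\e^N+v^2+|Dv|^2)$. Put $\varrho=(q-4s)_+$ and $\Theta_t=\psi_0(t+\kappa\varrho^{N+1})$. Then
\[\tilde P\Theta_t\ge t+c_0\kappa\varrho^N-C\e^N,\qquad\Theta_t^2+|D\Theta_t|^2\le C(t^2+\kappa^2\varrho^{2N}).\]
Fix small $\kappa$ and $t_0$, and a large $C_1$. For $C_1\e^N\le t\le t_0$, the function $\Theta_t$ cannot touch $\pm v$ from above inside $V_5$.

If $\eta$ is small, then $|v|<\Theta_{t_0}$ on $V_5$ and $|v|<\Theta_0$ on $\partial V_5$. Decreasing $t$ to $C_1\e^N$ proves the first bound. The second is the interior gradient estimate for $v(x+\e y)/\e$.
\end{proof}

\subsection{Proof of Theorem \ref{suff}}
Fix a small $\eta$ and $\Gamma>\sup|H_u|$. Let $\mathcal C$ be the convex set of pairs $(w,\phi)\in C(M)\times C(\overline V_2)$ with $u^-\le w\le u^+$ and $|\phi|\le\e^N$. For such a pair, solve
\[H(j^1w')+A\chi(w'-U-\phi)+\Gamma(w'-w)=\e\Delta w'.\]
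This equation is strictly increasing in $w'$ and has quadratic growth in the gradient. It has a unique solution, bounded in $C^{1,1/2}$ for fixed $\e$ and depending continuously on $(w,\phi)$; see \cite{AC}.

For small $\e$, comparison gives $w^-_\e\le w'\le w^+_\e$, where
\[\tilde H(j^1w^\pm_\e)+\Gamma(w^\pm_\e-u^\pm)=\e\Delta w_\e^\pm\pm a_0\eta.\]
As $\e\to0$, the functions $w^\pm_\e$ converge uniformly to the solutions of the corresponding strictly monotone first order equations. By Lemma \ref{bar} these lie strictly below $u^+$ and strictly above $u^-$ respectively. Hence $u^-\le w'\le u^+$ for small $\e$.

Put $v=w'-U$ and
\[\Phi=\zeta v+P^{-1}\big(A\chi(v-\phi)\big).\]
Let $\phi'$ be the restriction of $\Phi$ to $\overline V_2$, truncated at $\pm\e^N$. The map $(w,\phi)\mapsto(w',\phi')$ is a continuous compact map of $\mathcal C$ into itself. By Schauder's theorem it has a fixed point.

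At the fixed point $\phi$ is Lipschitz, so $w$ is a $C^2$ solution of (\ref{damp}). By Lemma \ref{close}, the function $f=Pv+A\chi(v-\phi)$ is $O(\e^{2N-2})$ on the support of $\zeta$. Also
\[P\Phi=\zeta f+[P,\zeta]v,\]
and the commutator term is bounded and vanishes on $V_3$. By (\ref{res}) and (\ref{loc}), $|\Phi|\le C\e^{2N-2-l}<\e^N$ on $\overline V_2$. So the truncation is inactive, and $\phi=\Phi$ on $\overline V_2$.

The definition of $\Phi$ now reads $\tilde P(\Phi-\zeta v)=0$. Hence $\Phi=\zeta v$, the damping term in (\ref{damp}) vanishes, and $w$ solves (\ref{hje}).

Letting $\eta\to0$ slowly with $\e$ gives $u_\e\to u$. Schauder estimates at scale $\e$ give $|D^2v|\le C\e^{N-2}$ on $V_1$, hence $C^2$ convergence there. If $K$ is empty, only the component $w$ is needed. \qed

\section{\sc Regularity of viscous limits at a source}
This section proves Theorems \ref{nec} and \ref{crit}. We first obtain estimates which allow us to blow up $u_\e$ at every scale between $\sqrt\e$ and $1$. We then show that $u$ is smooth if the blow-up at scale $\sqrt\e$ is quadratic. The last two subsections treat (S1) and (S2) by Liouville theorems.

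Use harmonic coordinates at $x_0=0$, so that $\Delta=a^{ij}\partial_{ij}$ with $a(0)=I$. Subtracting a local harmonic function from the unknown, we may assume $z_0=0$. Let $h(x,p)$ be the quadratic part of $H(x,0,p)$. The linearization of $X_H$ on $\{H=0\}$ is
\[\mathbb A(x,p)=(h_p,\,-h_x+\lambda p).\]
Let $E^u$ be its unstable space. With $m$ slow pairs and $\lambda>0$, its dimension is $n+m$. If $\lambda<0$, its dimension is at most $n$.

For small $z=(x,u,p)$ we have
\begin{equation}\label{coer}
H\ge-\lambda u-\tfrac12|\lambda u|+c_0|p|^2-C|x|^2.
\end{equation}
Hence $|Du|^2\le C(|u|+|x|^2)$, which gives $|u|+|p|^2\le C|x|^2$ on $\Lambda_u$. Near $z_0$, the set $\Lambda_u$ lies in the local unstable manifold of $X_H|_{\{H=0\}}$. If there is no slow pair, Lemma \ref{graph} shows that $u$ is smooth and its germ is unique. We assume from now on that $\lambda>0$.

\subsection{Estimates at all scales}
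Write $z(x)=j^1u_\e(x)$. Let $\pi$ be the spectral projection onto the stable space of $DX_H(0)$.

\begin{Lemma}\label{scale}
On a fixed ball around $0$, and for small $\e$,
\[|u_\e|+|Du_\e|^2+|\pi z|\le C(|x|^2+\e).\]
\end{Lemma}
\begin{proof}
Differentiating (\ref{hje}) gives
\begin{equation}\label{jet}
\cL z=X_H(z)+O(\e|D^2u_\e|).
\end{equation}
By hyperbolicity there is a quadratic form $Q$ with $DQ\cdot X_H\ge2|z|^2$ for $|z|\le\rho$. Put $F=Q-\kappa H$. For large $\kappa$, the function $F$ is concave in $p$ on this ball. Since $H(z)=\e\Delta u_\e$, Lemma \ref{semi} and (\ref{jet}) give, again for large $\kappa$,
\begin{equation}\label{lyap}
\cL F(z)\ge2|z|^2+\e|D^2u_\e|^2-C\e.
\end{equation}

Fix $r$ small. By (\ref{coer}) and $H(z)\le C\e$, we have $|z(x)|<\rho$ on $B_r$ and $z(0)\to0$. A point of $\Lambda_u$ over $\partial B_r$ has a backward orbit which stays in $|z|<\rho$ and tends to $0$. So $F=Q>0$ at that point. By concavity, $F(x,u(x),p)>0$ for all $x\in\partial B_r$ and $p\in D^+u(x)$. The $u_\e$ are uniformly semiconcave, so $F(z)\ge c_0$ on $\partial B_r$ for small $\e$.

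Thus $F(z)$ has an interior minimum. By (\ref{lyap}), $|z|^2\le C\e$ and $|D^2u_\e|\le C$ at that point. There $H=O(\e)$, and so $u_\e=O(\e)$ because $H=-\lambda u+O(|z|^2)$. In particular $F(z)\ge-C\e$ on $B_r$. Semiconcavity gives $u_\e\le C(|x|^2+\e)$. Combining this with (\ref{coer}) and $H\le C\e$ bounds $|u_\e|+|Du_\e|^2$.

Let $g=|\pi z|$, in an adapted Euclidean norm. This is a convex function of $z$, so where $g>0$,
\[\cL g\le-c_0g+C|z|^2+C\e|D^2u_\e|.\]
For large $C_1$, the function $g-C_1F$ is negative on $\partial B_r$, and $\cL(g-C_1F)\le-c_0g+C\e$ where $g>0$. At an interior maximum we therefore have $g\le C\e$. Hence $g\le C_1F+C\e\le C(|x|^2+\e)$ on $B_r$.
\end{proof}

Suppose $\rho\to0$ and $\e/\rho^2\to\sigma\in[0,1]$. Along a subsequence, $u_\e(\rho x)/\rho^2$ converges locally uniformly to a semiconcave function $W$ on $\R^n$. We call $W$ a \emph{blow-up}. It satisfies
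\begin{equation}\label{model}
\begin{gathered}
h(x,DW)-\lambda W=\sigma\Delta W,\\
|W|+|DW|^2\le C(|x|^2+\sigma),\qquad(x,DW(x))\in E^u\ \text{ a.e.}
\end{gathered}
\end{equation}
Blow-ups of $u$ itself are included, with $\sigma=0$. For $\rho=\sqrt\e$ we call $W$ an \emph{inner limit}. It is smooth, and the convergence holds in $C^2_{\rm loc}$.

\subsection{Rigidity of quadratic inner limits}
For a symmetric matrix $S$, define $B$ by $Bx=h_p(x,Sx)$.

\begin{Proposition}\label{rig}
Suppose that an inner limit is a polynomial of degree at most two, with Hessian $S$. Suppose the eigenvalues $b$ of $B$ satisfy $k\cdot b\ne\lambda$ for all $k$. Then $u$ is $C^\infty$ near $0$, and its germ is determined by $S$.
\end{Proposition}
\begin{proof}
By (\ref{model}), the graph of $S$ is an invariant subspace of $E^u$, so $\operatorname{Re}b_i>0$. The linear part of the inner limit is annihilated by $B^T-\lambda$, so it vanishes. Thus the inner limit is $T_2(\cdot,1)$, where $T_2(x,\e)=\frac12Sx\cdot x-\e\tr S/\lambda$.

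Give $x$ weight $1$ and $\e$ weight $2$. On polynomials of a given weight, the operator $Bx\cdot D-\lambda-\e\sum\partial_{ii}$ has eigenvalues $k\cdot b-\lambda\ne0$. So (\ref{hje}) has a unique formal solution $\sum_{d\ge2}T_d(x,\e)$ beginning with $T_2$.

Choose a positive quadratic form $q$ with $Bx\cdot Dq\ge2\gamma q$. Fix a large $N$, and put
\[T=\sum_{d<2N}T_d,\qquad v=u_\e-T,\qquad\psi=(q+\e)^N.\]
The error $E=H(j^1T)-\e\Delta T$ is $O(\psi)$. Let $Y=H_p(j^1T)=Bx+O(|x|^2+\e)$. Near $0$, convexity gives
\begin{equation}\label{two}
Y\cdot Dv-C|v|\le\e\Delta v-E\le Y\cdot Dv+C|v|+C|Dv|^2,
\end{equation}
with $C$ independent of $N$.

Put $\delta=N^{-2}$. Let $r_\e$ be the least value of $\sqrt q$ at which $|v|=\delta(q+\e)$, capped at a small constant. The hypothesis gives $r_\e/\sqrt\e\to\infty$. We claim that
\begin{equation}\label{wt}
\eta:=\max_{q\le r_\e^2}\frac{|v|}\psi\le C_Nr_\e^{2-2N}.
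\end{equation}

Suppose instead that $\eta r_\e^{2N-2}\to\infty$. At the maximum point $x_\e$ we have $\eta(q+\e)^{N-1}\le\delta$. So $x_\e$ is interior and tends to $0$. At this point $\eta|D\psi|^2\le CN^2\delta\psi=C\psi$. For either sign of $v$, (\ref{two}) gives
\[Y\cdot D\psi-\e\Delta\psi\le(C+o(1))\psi\quad\text{at }x_\e.\]
If $|x_\e|/\sqrt\e\to\infty$, the left side is at least $(2\gamma N-o(1))\psi$. This is impossible for large $N$. Hence $x_\e=O(\sqrt\e)$.

The functions $v(\sqrt\e\,y)/(\eta\e^N)$ solve linear equations, obtained by subtracting the equations for $u_\e$ and $T$. The coefficients converge locally uniformly, because the inner limit is $T_2$. By elliptic estimates, a subsequence converges to a nonzero function $\phi$ of polynomial growth with
\[By\cdot D\phi-\lambda\phi=\Delta\phi.\]
By Mehler's formula, $\phi(y)=e^{\lambda t}\,\mathbb E\,\phi(e^{-tB}y+\xi_t)$. Here $\xi_t$ is a centred Gaussian vector whose covariance is bounded above and below for $t\ge1$. Hence $|D^i\phi(y)|\le Ce^{\lambda t}\|e^{-tB}\|^i$, which tends to $0$ for large $i$. So $\phi$ is a polynomial. Its leading part is annihilated by $By\cdot D-\lambda$, contrary to non-resonance. This proves (\ref{wt}).

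Next, $r_\e$ is bounded below. Otherwise we blow up at scale $r_\e$. We get $W$, with $\sigma=0$, such that $W-\frac12Sx\cdot x$ is $O(|x|^{2N})$ near $0$ but not identically zero. Every backward characteristic of $W$ lies in $E^u$ and tends to $0$ at a fixed exponential rate. Along it, $p-Sx=O(|x|^N)$ by (\ref{sc}). But $p-Sx$ solves the linear equation $\dot\xi=(\lambda-B^T)\xi$, so it vanishes if $N$ is large. Thus $W=\frac12Sx\cdot x$, a contradiction.

Letting $\e\to0$ in (\ref{wt}), for every large $N$, shows that $u$ has the asymptotic expansion $\sum T_d(x,0)$ at $0$. Let $T_\infty$ be a smooth function with this Taylor series. Then $e(x)=H(j^1T_\infty(x))$ is flat at $0$, and the graph of $j^1T_\infty$ is invariant under $X_{H-e}$.

By Chen's theorem \cite{Ch}, two smooth vector fields with the same Taylor series at a hyperbolic equilibrium are locally conjugate by a smooth diffeomorphism whose Taylor series is the identity. So $X_H$ has a smooth invariant graph over $x$ with infinite order contact with $j^1T_\infty$. Along a backward orbit in $\Lambda_u$, the distance to this graph is $O(|x|^i)$ for every $i$, by (\ref{sc}). It therefore decays faster than every exponential, and Gronwall's inequality shows that it is zero. Thus $\Lambda_u$ coincides with the graph near $z_0$.
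\end{proof}

Under the hypothesis of Theorem \ref{nec}.II, every inner limit has constant Hessian $D^2u(0)$. So part II follows.

\subsection{One slow pair}
Assume (S1), with one slow pair. The field $\mathbb A$ is conformally symplectic. Hence the symplectic orthogonal of $E^u$ is the $(n-1)$-dimensional spectral subspace $E^{uu}\subset E^u$ on which $\operatorname{Re}\mu>\lambda$.

By (\ref{model}), $E^u$ projects onto $\R^n$. It meets the vertical space in a line $\R(0,\ell)$, and we normalize $h_{pp}\ell\cdot\ell=1$. The function $y=\ell\cdot x$ is the symplectic pairing with $(0,\ell)$, so it vanishes on $E^{uu}$. Choose a Lagrangian subspace between $E^{uu}$ and $E^u$ which does not contain $(0,\ell)$. It is the graph of a symmetric matrix $S$. Then $E^u=\{(x,Sx+t\ell)\}$, and $(y,t)$ are coordinates on $E^u/E^{uu}$. Every blow-up has the form
\[W=\tfrac12Sx\cdot x-\sigma\tr S/\lambda+w(y).\]

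For $\sigma=0$ we have $|w'|\le C|y|$, so backward characteristics remain in $|t|\le C|y|$. They cannot spiral. Thus the slow eigenvalues are real, say $b<\lambda-b$.

An invariant Lagrangian subspace contains no vertical vector, since $h_{pp}>0$. We may therefore take the graph of $S$ to be the sum of $E^{uu}$ and the eigenline of $b$. Then $B^T\ell=b\ell$, the matrix $B$ is non-resonant by (S1), and
\begin{equation}\label{oned}
\tfrac12(w')^2+byw'-\lambda w=\sigma|\ell|^2w''.
\end{equation}
Put $\beta=\lambda-2b>0$.

\begin{Lemma}\label{inv}
Let $w$ be a semiconcave solution of (\ref{oned}) with $\sigma=0$ and $|w'|\le C|y|$. On each half-line, $w/y^2$ is identically $0$, or identically $\beta/2$, or increases strictly from $0$ to $\beta/2$ as $|y|$ increases.
\end{Lemma}
\begin{proof}
Take $y>0$. We have $(w'+by)^2=J$, where $J=b^2y^2+2\lambda w$. At a zero of $J$ we would have $J'=-2b(\lambda-b)y\ne0$, contradicting $J\ge0$. So $J>0$.

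By semiconcavity, $w'+by$ cannot pass from negative to positive values. If it were negative, then $J'\le-2b(\lambda-b)y$ from that point on, and $J$ would vanish. So $\tau=w'/y>-b$, and
\[y\tau'=\frac{\tau(\beta-\tau)}{\tau+b},\qquad\frac w{y^2}=\frac{\tau^2+2b\tau}{2\lambda}.\]
A bounded solution $\tau>-b$ on $(0,\infty)$ takes values in $[0,\beta]$. The lemma follows.
\end{proof}

\begin{Lemma}\label{liou}
Let $w$ solve (\ref{oned}) with $\sigma=1$, and suppose $w'=o(y)$ as $y\to+\infty$. Then $w=0$.
\end{Lemma}
\begin{proof}
After scaling, $|\ell|=1$. The function $\varphi=w'$ solves the linear equation $\varphi''=g\varphi'-(\lambda-b)\varphi$, where $g=(b+o(1))y$. Suppose $\varphi\not\equiv0$. Then $\omega=\varphi'/\varphi$ satisfies
\[\omega'=-\omega^2+g\omega-(\lambda-b).\]
For large $y$, the region $\omega\ge1$ is forward invariant and forces exponential growth. It is entered just after any zero of $\varphi$. So $\varphi$ has no large zeros.

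Fix $1<\kappa<(\lambda-b)/b$. For large $y$, in the region $\omega\le\kappa/y$ we have $\omega'\le-\omega^2-c_0$. A solution entering this region stays there and reaches $-\infty$ at a finite $y$, which is excluded. Hence $\omega>\kappa/y$ eventually, and $|\varphi|\ge c_0y^\kappa$. This contradicts $\varphi=o(y)$.
\end{proof}

Choose $e$ with $\ell\cdot e=1$, and put
\[\vartheta^\pm_\e(\rho)=\rho^{-2}u_\e(\pm\rho e)-\tfrac12Se\cdot e.\]
Define $\vartheta^\pm$ in the same way from $u$. By Lemma \ref{inv}, their limit points as $\rho\to0$ lie in $[0,\beta/2]$. There are two cases.

\emph{Case 1: both $\vartheta^\pm$ tend to $\beta/2$.} Then $u=\frac12S'x\cdot x+o(|x|^2)$ with $S'=S+\beta\,\ell\otimes\ell$. By (\ref{sc}), $p=S'x+o(|x|)$ on $\Lambda_u$. The graph of $S'$ is the sum of $E^{uu}$ and the eigenline of $\lambda-b$. So backward orbits in $\Lambda_u$ decay faster than $e^{\lambda t/2}$, and lie in the $n$-dimensional strong unstable manifold. By Lemma \ref{graph}, $u$ is smooth, and its germ is determined.

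\emph{Case 2: for one sign, say $+$, and some $\delta\in(0,\beta/2)$, we have $\vartheta^+(\rho_0)<\delta$ for arbitrarily small $\rho_0$.} There are $R$ and $r$ such that, for small $\e$ and $R\sqrt\e\le\rho\le r$,
\[\vartheta_\e^+(\rho)\le\delta\quad\Longrightarrow\quad\vartheta^+_\e(\rho/2)\le\delta.\]
Otherwise a blow-up with $\sigma=0$ would satisfy $w(1)\le\delta\le4w(1/2)$, contrary to Lemma \ref{inv}.

Start from $\rho_0\le r$ and iterate down to the scale $R\sqrt\e$. We find an inner limit with $w(y_i)\le(\delta+o(1))y_i^2$ along a sequence $y_i=2^iy_0$. Every limit of $w(\rho y)/\rho^2$ as $\rho\to\infty$ satisfies the hypotheses of Lemma \ref{inv}, and is at most $\delta y^2$ at arbitrarily large $y$. It therefore vanishes for $y>0$. So $w=o(y^2)$, and $w'=o(y)$ by (\ref{sc}). Lemma \ref{liou} gives $w=0$, and Proposition \ref{rig} applies.

This proves Theorem \ref{nec}.I under (S1).

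\subsection{Several slow pairs}
Assume (S2), and let $W$ be an inner limit. After a rotation and a scaling,
\[\lambda=1,\qquad h=\tfrac12|p|^2+\tfrac12\sum k_ix_i^2.\]
Let $b_i<\nu_i$ be the roots of $\mu^2-\mu+k_i=0$. If $k_i<0$, then (\ref{model}) gives $\partial_iW=\nu_ix_i$, and this variable splits off. So we may assume that all pairs are slow. Write $b$, $\nu$, $k$ for the corresponding diagonal matrices. The number $\beta=\max(\nu_i-b_i)$ is at most $2\sqrt{\delta_n}$.

\begin{Lemma}\label{quad}
If $\delta_n$ is small enough, then $W$ is a quadratic polynomial.
\end{Lemma}
\begin{proof}
Put $G=\frac12\nu x\cdot x-\tr\nu-W$ and $\cL=DW\cdot D-\Delta$. Then
\begin{equation}\label{G}
\Delta G=\nu x\cdot DG-\tfrac12|DG|^2-G.
\end{equation}

\emph{Convexity of $G$.} The matrix $P=D^2G$ is bounded below, and $\cL P=P^2+P-\nu P-P\nu$. Suppose its least eigenvalue $\mu(x)$ has a negative infimum. Minimize $\mu+t\log(1+|x|^2)$ and let $t\to0$. Since $|DW|\le C(1+|x|)$, the minimum points and their unit eigenvectors $e$ satisfy
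\[o(1)\ge\mu^2+\mu(1-2\nu e\cdot e)\ge\mu^2.\]
This is a contradiction, so $G$ is convex.

\emph{Smallness of $G$.} Put $G_1=G-\frac12(\nu-b)x\cdot x$. From $\Delta G\ge0$ and (\ref{G}) we get $G_1\le bx\cdot DG_1$. Hence $G_1(e^{tb}x)\ge e^tG_1(x)$ for $t>0$. As $G_1$ has quadratic growth and $2b_i<1$, it follows that $G_1\le0$. Thus $G\le\frac12\beta|x|^2$.

At a maximum point $\bar x$ of $G-\beta|x|^2$, we have $DG=2\beta\bar x$, and (\ref{G}) gives
\[G(\bar x)\ge\beta(1-2\beta)|\bar x|^2-2n\beta.\]
So $|\bar x|\le C$ and $G(\bar x)\ge-C\beta$. From here on, $C$ depends only on $n$. Convexity and (\ref{G}) now give
\[|G|\le C\beta(1+|x|^2),\qquad|DG|\le C\beta(1+|x|),\qquad0\le D^2G\le C\beta(1+|x|^2).\]

\emph{Third derivatives.} Differentiating the equation three times gives
\[\cL W_{ijk}=W_{ijk}-\sum_l\big(W_{il}W_{ljk}+W_{jl}W_{ilk}+W_{kl}W_{ijl}\big).\]
Since $D^2W\ge\frac12-C\beta(1+|x|^2)$, the function $f=|D^3W|$ satisfies
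\[\cL f\le\big(-\tfrac12+C\beta(1+|x|^2)\big)f\quad\text{where }f>0.\]
By interior estimates, $f$ has polynomial growth. For $\psi=\exp(|x|^2/16n)$ and small $\beta$,
\[\cL\psi\ge\Big(\frac{|x|^2}{32n}-\frac14\Big)\psi.\]
If $\beta$ is small in terms of $n$, the ratio $f/\psi$ therefore has no positive maximum. Hence $f=0$.
\end{proof}

The Hessian $S=B$ of $W$ solves $S^2-S+k=0$, so it commutes with $k$. The slow $k_i$ are simple, so $S$ is diagonal with entries $b_i$ or $\nu_i$. This leaves $2^m$ possibilities.

Each of them is non-resonant. The entries with $k_i<0$ exceed $1$, and the slow entries lie in $(\frac13,1)$. A resonance would thus involve exactly two slow entries, possibly equal, with sum $1$. This would force either $k_i=\frac14$, or $k_i=k_j$ with $i\ne j$. Both are excluded. Proposition \ref{rig} completes the proof of Theorem \ref{nec}.

\begin{proof}[Proof of Theorem \ref{crit}]
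Necessity is Theorem \ref{nec}. Conversely, suppose $u$ is smooth at a source. The graph of its Hessian is then an invariant Lagrangian subspace of $E^u$. If $\lambda<0$, non-resonance is automatic. If $\lambda>0$, this subspace consists of the eigenspaces with $\operatorname{Re}\mu>\lambda$ and one eigenline from each slow pair. As above, (S1) or (S2) makes the source a non-resonant repeller. Theorem \ref{suff} applies.
\end{proof}

\section{\sc Selection on the circle}
In this section we prove Theorem \ref{circle}. Saddles and nodes refer to the flow on the surface $\{H=0\}$. Where $\min_pH\le0$, let $p_-(x,u)\le p_+(x,u)$ be the zeros of $H$. An orbit on the branch $p_+$ moves to the right, and an orbit on $p_-$ moves to the left.

A \emph{separatrix} is an orbit leaving an equilibrium along the jet of a $C^\infty$ local solution, followed as long as it stays on one branch. We require:
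\begin{itemize}
\item[(G1)] all equilibria on $\{H=0\}$ are hyperbolic, and the repelling nodes satisfy (S1);
\item[(G2)] no separatrix of $x$-length at most $2\pi$ ends at a saddle;
\item[(G3)] every closed orbit on one branch satisfies $\oint H_u\,dt\ne0$.
\end{itemize}
Under (G1), a saddle has one smooth unstable curve. A repelling node has two smooth invariant curves, constructed as in Proposition \ref{rig}. Each is obtained by a contraction from a Taylor polynomial of sufficiently high degree, so it depends continuously on $H$.

\begin{Lemma}\label{gen}
For each $R$, conditions (G1)--(G3), imposed on $\{|u|\le R\}$, are open and dense. They imply that this region contains only finitely many closed orbits on either branch.
\end{Lemma}
\begin{proof}
Condition (G1) is open, and it is dense by jet transversality.

A sequence of closed orbits on the branch $p_+$, or of separatrices violating (G2), has a $C^1$ limit on that branch. An equilibrium in the interior of the limit is both entered and left, so it is a saddle. The limit therefore either violates (G2) or is a closed orbit. The same holds for $p_-$. This proves openness and finiteness.

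For density of (G2), add $s\chi$ to $H$. Here $\chi\ge0$ vanishes near the equilibria and is positive outside small neighbourhoods of them. The branch $p_+$ decreases with $s$ and the branch $p_-$ increases. By comparison for scalar differential equations, a given separatrix joins a given stable curve for at most one value of $s$. There are finitely many such pairs.

Finally add a small constant $t$ to $H$. The return map on either branch has nonzero derivative in $t$. So (G3) holds for almost every $t$, by Sard's theorem.
\end{proof}

Let $H$ satisfy (G1)--(G3) for all $R$. A repelling node on $\Lambda_u$ is a source, so necessity follows from Theorem \ref{nec}.

Conversely, let $u$ be smooth at its repelling nodes. Let $\mathcal E$ be the set of points where $p_-(x,u(x))=p_+(x,u(x))$. These are maximum points of $\min_pH(x,u(x),p)$ at which $u$ is differentiable. Hence they correspond to equilibria, and $\mathcal E$ is finite. By semiconcavity, on each component of $S^1\setminus\mathcal E$ the derivative $u'$ can switch only from $p_+$ to $p_-$.

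If $\mathcal E$ is empty, then $\Lambda_u$ is a closed orbit on one branch. By (G3), Theorem \ref{suff} applies with $K=S^1$.

Suppose $\mathcal E$ is not empty. The arcs of $\Lambda_u$ are monotone in $x$, so no equilibrium on $\Lambda_u$ is a focus. An arc entering a saddle would fill a whole component and would be a separatrix, contrary to (G2). So every point of $\mathcal E$ is either a source at which $u$ is smooth, or an attracting node. At an attracting node $H_u>0$. Each component is adjacent to a source.

Both branches therefore occur, and some strict convex combination $\bar p$ of $p_-$ and $p_+$ has mean zero. For a Mather measure $\mu$, convexity gives
\[\int H(x,u,\bar p)\,d\mu\ge\int H_p\,(\bar p-p)\,d\mu=0.\]
Since $H(x,u,\bar p)<0$ off $\mathcal E$, the measure $\mu$ is supported over $\mathcal E$. Theorem \ref{crit} shows that $u$ is a viscous limit.

Between consecutive sources, $u$ consists of one separatrix on $p_+$ and one on $p_-$. These meet at most once, because $p_+>p_-$ away from their endpoints. So $u$ is determined by its sources and its germs there. With Lemma \ref{gen}, this proves finiteness. \qed

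\section{\sc Rejected solutions and closed orbits}
It remains to prove Theorems \ref{non} and \ref{orb}.

\subsection{Solutions which are not viscous limits}
Fix a non-integer $\lambda_0>3$ and a chart centred at a point $0\in M$. Let
\[H_0=\tfrac12|p|^2+Z\cdot p+c(x)u,\]
where, near $0$, we have $Z=\operatorname{diag}(1,2\lambda_0,\dots,2\lambda_0)x$ and $c=-\lambda_0$. Let $\Psi$ be smooth and positive off $0$, and equal to $|x|^{\lambda_0+1/2}$ near $0$. Taking $c$ large away from $0$, we have
\[Z\cdot D\Psi+c\Psi\ge\tfrac12\Psi\quad\text{on }M.\]
The origin is a hyperbolic equilibrium satisfying (S1), with slow pair $1,\lambda_0-1$.

Let $H$ be close to $H_0$. After a small change of variables its equilibrium is again the origin, and (S1) persists. Define $S$, $B$, $b$, $\ell$ as in Section 4.3. Then $S$ is small, and $\alpha=\lambda/b$ is a non-integer close to $\lambda_0$. By non-resonance there is a small polynomial $T=\frac12Sx\cdot x+\cdots$ with $H(j^1T)=O(|x|^{\lambda_0+1})$, the implied constant being small.

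Let $g_s$ be $T+s|\ell\cdot x|^\alpha$, multiplied by a fixed cutoff. The operator $Bx\cdot D-\lambda$ annihilates $|\ell\cdot x|^\alpha$, and $2\alpha-2>\alpha+1>\lambda_0+\frac12$. Hence, as $(H,s)\to(H_0,0)$,
\[|H(j^1g_s)|\le o(1)\Psi,\qquad|H_p(j^1g_s)-Z|\le o(1)\,d(x,0),\qquad H_u(j^1g_s)=c+o(1).\]
For a fixed small $\delta>0$, the functions $g_s-\delta\Psi$ and $g_s+\delta\Psi$ are thus a subsolution and a supersolution. Perron's method gives a solution
\[u_s=T+s|\ell\cdot x|^\alpha+O(|x|^{\lambda_0+1/2}).\]
By (\ref{sc}), its characteristics satisfy $\dot x=Bx+o(|x|)$, so the origin is a source. The $u_s$ are distinct, and they are not smooth at $0$ when $s\neq0$. Theorem \ref{nec} now gives Theorem \ref{non}. \qed

For (\ref{ex}), put $u=y\sin^\lambda x$ on $(0,\pi)$. The equation becomes
\[y'=-\tfrac12\xi^2\sin^{\lambda-3}x,\qquad\xi=\lambda y\cos x-\tfrac12\xi^2\sin^{\lambda-2}x.\]
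For small $y(0)=s$ this has a solution on $[0,\pi]$, and $u^{(i)}=O(\sin^{\lambda-i}x)$. The even extension of $u$ is a $C^{[\lambda]}$ solution with a source at $0$, where $u\sim s|x|^\lambda$. For $s\ne0$ it is not a viscous limit.

\subsection{Solutions carried by closed orbits}
Let $H$ be as in Theorem \ref{orb}. Let $K$ be a nonempty finite union of nondegenerate zeros and closed orbits of $Z$, and put $d=d(\cdot,K)$. Since $K$ is invariant, $|Z\cdot Dd|\le\|\nabla Z\|_\infty d$. So $a_1d^2$ is a subsolution for small $a_1>0$, and $a_2d^2$ is a supersolution for large $a_2$. Both constants are independent of $K$. There is a solution $u$ with
\begin{equation}\label{sand}
a_1d^2\le u\le a_2d^2.
\end{equation}
By (\ref{sc}), $|p|\le Cd$ on $\Lambda_u$. On $\{H=0\}$ we have
\begin{equation}\label{udot}
\dot u=p\cdot H_p=\tfrac12|p|^2+\lambda u.
\end{equation}
Hence all Mather measures lie over $K$. It remains to show that each component of $K$ is a non-resonant repeller.

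By (\ref{sand}) and (\ref{udot}), backward orbits in $\Lambda_u$ satisfy $d+|p|\le Ce^{\lambda t/2}d(x(0))$. Identify $\{H=0\}$ with $T^*M$. Along $K\times\{0\}$, the linearized flow has exponents less than $\lambda/2$ on $TM$. On the quotient it is $\dot p=(\lambda-DZ^T)p$, with $n$ exponents greater than some $\nu>\lambda/2$. So near each component, $\Lambda_u$ lies in the smooth strong unstable manifold $\mathcal W$ of that component \cite{HPS}.

At a zero of $Z$, the manifold $\mathcal W$ has dimension $n$. By Lemma \ref{graph}, $u$ is smooth there. The eigenvalues of $X$ are $\lambda-\mu_i$, where $\mu_i$ are those of $DZ$.

At a closed orbit of period $\tau$, the manifold $\mathcal W$ has dimension $n+1$. On it define
\[\mathcal I=\lim_{t\to-\infty}e^{-\lambda t}u(t)=u-\frac12\int_{-\infty}^0e^{-\lambda t}|p(t)|^2\,dt.\]
This function is smooth, because $p(t)$ and its derivatives with respect to the initial point are $O(e^{\nu t})$. It vanishes on $\Lambda_u$, where $u(t)\le a_2d^2=O(e^{2\nu t})$. Along the orbit, $d\mathcal I=\lambda^{-1}Z\cdot dp$ is nonzero on $T\mathcal W$. So $\{\mathcal I=0\}$ is a smooth $n$-manifold, and $u$ is smooth by Lemma \ref{graph}. The covector $d\mathcal I$ has multiplier $e^{\lambda\tau}$. The Poincar\'e multipliers of $X$ are therefore the remaining ones, $e^{\lambda\tau}/\sigma_i$, where $\sigma_i$ are those of $Z$.

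In both cases all transverse exponents exceed $\lambda/2$, and $c=-\lambda$. There is no resonance with $|k|=0$ or $|k|\ge2$. A resonance with $|k|=1$ would mean $\mu_i=0$ or $\sigma_i=1$, which nondegeneracy excludes. By Theorem \ref{suff}, $u$ is a viscous limit.

Finally, let $K_j\to K_\infty$ in the Hausdorff distance. A subsequence of the corresponding solutions converges to a solution satisfying (\ref{sand}) for $K_\infty$. By Lemma \ref{semi}, we can choose approximating solutions of (\ref{hje}) with $H\le1$, and these are equi-Lipschitz. A diagonal sequence shows that the limit is a viscous limit. This proves Theorem \ref{orb}. \qed

\begin{thebibliography}{99}\small
\bibitem{AO} R. C. Ackerberg and R. E. O'Malley, Boundary layer problems exhibiting resonance, Stud. Appl. Math. 49 (1970).
\bibitem{AJ} C. O. Alves and C. Ji, Existence and concentration of positive solutions for a logarithmic Schr\"odinger equation via penalization method, arXiv:1906.07454.
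\bibitem{AC} H. Amann and M. G. Crandall, On some existence theorems for semi-linear elliptic equations, Indiana Univ. Math. J. 27 (1978).
\bibitem{AIPS} N. Anantharaman, R. Iturriaga, P. Padilla and H. S\'anchez-Morgado, Physical solutions of the Hamilton-Jacobi equation, Discrete Contin. Dyn. Syst. Ser. B 5 (2005).
\bibitem{CS} P. Cannarsa and C. Sinestrari, Semiconcave Functions, Hamilton-Jacobi Equations, and Optimal Control, Birkh\"auser, 2004.
\bibitem{CSu} R. Carles and C. Su, Nonuniqueness and nonlinear instability of Gaussons under repulsive harmonic potential, Comm. Partial Differential Equations 47 (2022).
\bibitem{Ch} K.-T. Chen, Equivalence and decomposition of vector fields about an elementary critical point, Amer. J. Math. 85 (1963).
\bibitem{CL} M. G. Crandall and P.-L. Lions, Viscosity solutions of Hamilton-Jacobi equations, Trans. Amer. Math. Soc. 277 (1983).
\bibitem{DR} N. V. Dang and G. Rivi\`ere, Spectral analysis of Morse-Smale flows II: resonances and resonant states, arXiv:1703.08038.
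\bibitem{DZ} S. Dyatlov and M. Zworski, Stochastic stability of Pollicott-Ruelle resonances, arXiv:1407.8531.
\bibitem{Ev} L. C. Evans, Adjoint and compensated compactness methods for Hamilton-Jacobi PDE, Arch. Ration. Mech. Anal. 197 (2010).
\bibitem{Ha} J. H\"arterich, Viscous profiles of traveling waves in scalar balance laws: the canard case, Methods Appl. Anal. 10 (2003).
\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, Invariant Manifolds, Lecture Notes in Math. 583, Springer, 1977.
\bibitem{HK} D. Holcman and I. Kupka, Singular perturbation for the first eigenfunction and blow up analysis, arXiv:math-ph/0412088.
\bibitem{Is} H. Ishii, Perron's method for Hamilton-Jacobi equations, Duke Math. J. 55 (1987).
\bibitem{JYZ} L. Jin, J. Yan and K. Zhao, On the inhomogeneous discounted Hamilton-Jacobi equations, arXiv:2605.05670.
\bibitem{JMT} W. Jing, H. Mitake and H. V. Tran, Generalized ergodic problems: existence and uniqueness structures of solutions, J. Differential Equations 268 (2020).
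\bibitem{MNT} H. Mitake, P. Ni and H. V. Tran, Vanishing discount and viscosity selection problems for mechanical Hamilton-Jacobi equations, arXiv:2609.24009.
\bibitem{NW} P. Ni and L. Wang, A nonlinear semigroup approach to Hamilton-Jacobi equations--revisited, arXiv:2202.11315.
\bibitem{NY} P. Ni and J. Yan, A PDE formulation of Lyapunov stability for contact-type Hamilton-Jacobi equations, arXiv:2604.24329.
\bibitem{RWY} Y. Ruan, K. Wang and J. Yan, Lyapunov stability and uniqueness problems for Hamilton-Jacobi equations without monotonicity, arXiv:2501.08556.
\bibitem{SW} P. Szmolyan and M. Wechselberger, Canards in $\R^3$, J. Differential Equations 177 (2001).
\bibitem{WWY1} K. Wang, L. Wang and J. Yan, Aubry-Mather theory for contact Hamiltonian systems, Comm. Math. Phys. 366 (2019).
\bibitem{WWY2} K. Wang, L. Wang and J. Yan, Weak KAM solutions of Hamilton-Jacobi equations with decreasing dependence on unknown functions, J. Differential Equations 286 (2021).
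\bibitem{WYZ} K. Wang, J. Yan and K. Zhao, Chaos in contact Hamilton-Jacobi equations, arXiv:2612.49613.
\bibitem{WY} L. Wang and J. Yan, Weak KAM theory for general Hamilton-Jacobi equations II: the fundamental solution under Lipschitz conditions, arXiv preprint, August 2014.
\bibitem{ZZ} C. Zhang and X. Zhang, Bound states for logarithmic Schr\"odinger equations with potentials unbounded below, arXiv:1905.06687.
\end{thebibliography}
\end{document}
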